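\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Complete spectrum and exact Pfaffian ground state of a one-dimensional Bose gas
with three-body hard cores and fixed pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonically trapped 1D Bose gas with three-body hard cores is solved completely for every particle number $N$.
Girardeau's earlier solution gave a single state and required a contact coupling depending on all $N$ positions. Here the
two-body interaction is a fixed pair potential, with a repulsive tail $4\hbar^2/9mx^2$ and a zero-energy resonance. All
eigenstates are constructed and proved to be complete. The ground state is nondegenerate, and for even $N$ it is the
Moore-Read Pfaffian times a Jastrow factor. It is proved that the solution is the limit of ordinary Schr\"odinger problems
with smooth pair potentials and three-body cores of size $a$, with an error of order $a^2$ in each level. The exact solution
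extends to a ring and to $(k+1)$-body cores, where the ground state has Read-Rezayi form. The pressure of the gas with
three-body cores is found at all temperatures, and corresponds at low temperature to central charge $3/2$. Finally, the
Pfaffian-like ansatz of Paredes \textit{et al.} is shown to be an exact ground state within Girardeau's own class of contact
interactions, with about half the energy of his state for large $N$.
\end{abstract}
\maketitle

Bosonic atoms in a tight wave guide behave as a one-dimensional (1D) gas \cite{Ols98} with Lieb-Liniger (LL) contact
interactions \cite{LieLin63}. For infinite repulsion, the Tonks-Girardeau (TG) limit, no two atoms can meet, and every
eigenstate is obtained by mapping from free fermions \cite{Gir60}. The next case is a gas in which two atoms can meet but
three cannot. In the lowest Landau level this constraint selects the Moore-Read Pfaffian \cite{MooRea91}, and excluding
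$k+1$ particles selects the Read-Rezayi states \cite{ReaRez99}. These states support non-Abelian anyons, which has prompted
a search for 1D counterparts.

Paredes \textit{et al.} \cite{Par07} proposed a symmetrized product of two TG states of $N/2$ particles as an ansatz.
Girardeau \cite{Gir10} then gave an exact state in a harmonic trap, of energy $\frac12(N^2-2N+2)\hbar\omega$. His
Hamiltonian contains a contact coupling which is read off from the wave function and depends on the positions of all $N$
particles, and its excitation spectrum was not found. Such couplings were later studied by Ohya \cite{Ohy22}, and the
exchange statistics allowed by three-body cores by Harshman and Knapp \cite{HarKna20}. One cannot simply use a constant,
finite LL coupling instead. Triple collisions have codimension two, so a logarithmic cutoff removes their neighborhood at a
cost $O(1/|\ln a|)$, and a core of size $a$ leaves no trace as $a\to0$.

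A second line of work starts from the Calogero-Sutherland model \cite{CalSut}. Feigin \textit{et al.} \cite{FJMM} showed
that the symmetric polynomials with $(k+1)$-body nodes are spanned by Jack polynomials of negative parameter. The Moore-Read
and Read-Rezayi functions therefore solve Calogero-Sutherland differential equations \cite{BerHal08,Est12}. Etingof and
Stoica \cite{EtiSto09} proved that polynomials with these nodes are square integrable with the singular Calogero weight, and
so carry a unitary representation of a Cherednik algebra; a second proof is in \cite{FeiShr}. Singular boundary conditions
for three Calogero particles were analyzed in \cite{Feh05}. Most recently Borutta \textit{et al.} \cite{Bor26} constructed 1D
continuum Hamiltonians with the Moore-Read and $k=3$ Read-Rezayi states as zero modes. These are many-body operators of
fourth and sixth order in the momenta, and ground-state uniqueness and the excitation spectrum were left open.

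The two lines are joined here. The algebra and the normalizability are known from \cite{FJMM,EtiSto09}. For a singular
potential, however, normalizable solutions need not be the eigenstates selected by a physical boundary condition. It will be
proved that these solutions are precisely the eigenstates of a hard-core gas, for all $N$ and $k$, and that for $k=2$ this
gas is a limit of systems with smooth pair forces. Its thermodynamics will then be derived.

\textit{Hamiltonian and hard-core constraint:} Oscillator units are used. Fix $k\ge2$ and $N\ge k+1$; three-body cores
correspond to $k=2$. A Bose wave function is determined by its values in the sector $x_1\le\cdots\le x_N$. There, let
$y_i=x_{i+1}-x_i$ be the gaps, and let $d=\min_i(x_{i+k}-x_i)$ be the length of the shortest interval holding $k+1$
particles. A hard core of size $a$ is the constraint $\Psi=0$ for $d\le a$. With $x_{ij}=x_i-x_j$, the Hamiltonian is
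\begin{equation}\label{H}
\hat H=\hat H_0+\sum_{i<j}\frac{\beta(1+\beta)}{x_{ij}^2},\qquad
\hat H_0=\frac12\sum_j(-\partial_j^2+x_j^2),\qquad \beta=\frac1{k+1}.
\end{equation}
At a pair collision both behaviors $|x_{ij}|^{-\beta}$ and $|x_{ij}|^{1+\beta}$ are square integrable. The first, resonant
one is chosen. Put $\Delta=\prod_{i<j}(x_j-x_i)$ and
\begin{equation}\label{map}
\Psi=\Phi f,\qquad \Phi=e^{-|x|^2/2}|\Delta|^{-\beta},\qquad w=\Phi^2 .
\end{equation}
Away from collisions $\hat H\Phi f=\Phi(E_*+A)f$ \cite{CalSut}, where $E_*=\frac12N-\frac12\beta N(N-1)$ and
\begin{equation}\label{A}
A=-\frac1{2w}\nabla\cdot w\nabla=x\cdot\nabla-\tfrac12\mathcal L,\qquad
\mathcal L=\sum_j\partial_j^2-2\beta\sum_{i<j}\frac{\partial_i-\partial_j}{x_{ij}} .
\end{equation}
The squared norm is $\|f\|^2=\int|f|^2w$, and the energy is $E_*\|f\|^2+Q[f]$ with
\begin{equation}\label{Q}
Q[f]=\tfrac12\int|\nabla f|^2w .
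\end{equation}
As usual, the hard-core Hamiltonian is the self-adjoint operator obtained by closing this form, starting from symmetric
Lipschitz functions of compact support in $\{d>a\}$. Its levels, counted with multiplicity, are
$E_0(a)\le E_1(a)\le\cdots$, and $E_n=E_n(0)$ are those for a zero-range core. The usual Calogero ground state $f=1$ is not
available, since its norm diverges at $(k+1)$-body collisions.

\textit{Exclusion principle and polynomials with $(k+1)$-body nodes:} Let $\mathcal F$ be the space of symmetric polynomials
which vanish whenever $k+1$ variables are equal, and $\mathcal F_\nu$ its homogeneous part of degree $\nu$. A theorem of
Feigin and Stoyanovsky \cite{FeiSto94,FJMM} states that, for any number $N$ of variables, $\dim\mathcal F_\nu$ is the number
of integer sequences with
\begin{equation}\label{adm}
\kappa_1\ge\cdots\ge\kappa_N,\qquad \kappa_i-\kappa_{i+k}\ge2\quad(1\le i\le N-k),
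\end{equation}
$\kappa_N\ge0$, and $\sum_i\kappa_i=\nu$. The smallest such sequence is $\kappa_{N-j}=2\lfloor j/k\rfloor$. Hence the lowest
degree is
\begin{equation}\label{v}
v_N=2\sum_{j=0}^{N-1}\lfloor j/k\rfloor ,
\end{equation}
and it occurs once. The corresponding polynomial is the Read-Rezayi polynomial in the form of \cite{Cap01},
\begin{equation}\label{P}
P=\sum_{\{B_1,\dots,B_k\}}\Delta(B_1)^2\cdots\Delta(B_k)^2 .
\end{equation}
The sum runs over all divisions of the particles into $k$ groups whose sizes differ by at most one, and $\Delta(B)$ is the
Vandermonde product of the group $B$. Indeed $P$ has degree $v_N$, vanishes for $d=0$, and is positive for $d>0$.

The operator $\mathcal L$ preserves $\mathcal F$ \cite{FJMM}. A direct proof shows where the value of $\beta$ comes from.
For symmetric $f$, $(\partial_i-\partial_j)f$ is divisible by $x_{ij}$, so $\mathcal Lf$ is a symmetric polynomial. Write
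$x_i=X+\eta_i$ for $i\le k+1$, with $\sum\eta_i=0$ and the other particles in generic positions. If $f\in\mathcal F$,
symmetry gives $f=c\sum\eta_i^2+O(\eta^3)$, where $c$ depends on $X$ and the other coordinates. At $\eta=0$ the Laplacian
gives $2kc$. Each of the $k(k+1)/2$ pairs inside the cluster gives $(\partial_i-\partial_j)f/x_{ij}=2c$, and all other pairs
give zero. Thus $\mathcal Lf=2kc[1-(k+1)\beta]=0$ there, as required.

\textit{Finiteness of norm and energy:} The basic estimate is that for every $f\in\mathcal F$
\begin{equation}\label{est}
\int\Big(|f|^2+|\nabla f|^2+\frac{|f|^2}{d^2}\Big)w<\infty,\qquad
\int_{d<a}\Big(|\nabla f|^2+\frac{|f|^2}{d^2}\Big)w\le C_fa^2 .
\end{equation}
Finiteness of the first term is the result of \cite{EtiSto09}. The remaining bounds are the ones which identify the
boundary condition.

To prove (\ref{est}), subdivide the sector according to the order of the gaps, as in Hepp's treatment of Feynman integrals
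\cite{Hep66}. In the region $y_{\pi(1)}\le\cdots\le y_{\pi(N-1)}$ set $y_{\pi(l)}=t_lt_{l+1}\cdots t_{N-1}$, so that
$0<t_l\le1$ for $l<N-1$ and $t_{N-1}>0$. For each $l$, the $l$ smallest gaps join the particles into clusters of sizes
$m\ge2$. Let $\sum^{(l)}$ denote a sum over these clusters. The powers of $t_l$ come from three sources.

(i) The Jacobian is $\prod t_l^{l-1}$, and $l=\sum^{(l)}(m-1)$.

(ii) A distance $x_j-x_i$ is at least the largest gap it spans. That gap contains the factor $t_l$ exactly when $i$ and $j$
lie in one cluster. Hence $|\Delta|\ge\prod_l t_l^{\sum^{(l)}m(m-1)/2}$.

(iii) As a polynomial in the displacements of $m$ particles from a common point, $f$ is symmetric with $(k+1)$-body nodes, so
it has no terms of degree below $v_m$. Therefore, when $f$ is written in the variables $x_1,y_1,\dots,y_{N-1}$, each monomial
has degree at least $v_m$ in the gaps of any cluster of size $m$. It follows that $f$ is divisible by
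$\prod_l t_l^{\sum^{(l)}v_m}$.

Combining these,
\begin{equation}\label{power}
|f|^2w\,d^Nx\le G\,dx_1\prod_l t_l^{S_l-1}dt_l,\qquad S_l={\sum}^{(l)}s(m),\qquad s(m)=(m-1)(1-\beta m)+2v_m ,
\end{equation}
where $G$ is bounded and has Gaussian decay in $x_1$ and $t_{N-1}$. Now $s(m)>0$ for $2\le m\le k$, and $s(k+1)=4$. Also
$s(m+1)-s(m)=1-2\beta m+4\lfloor m/k\rfloor>0$ for $m\ge k$, since then $\lfloor m/k\rfloor\ge m/2k$. Let $l_0$ be the first
$l$ at which some cluster has more than $k$ particles. Then
\[
S_l>0\quad(l<l_0),\qquad S_{l_0}\ge4,\qquad S_l>4\quad(l>l_0).
\]
Any $k$ consecutive gaps include one of rank at least $l_0$, so $d\ge\prod_{l\ge l_0}t_l$. A derivative lowers the powers in
(iii) by at most one for $l\ge l_0$, and for $l<l_0$ no positive power was used. Thus $|\nabla f|^2$ and $|f|^2/d^2$ obey
(\ref{power}) with $S_l$ replaced by $S_l-2$ for $l\ge l_0$, and all three integrals converge. If $d<a$, then
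$t_{l_0}<a/\prod_{l>l_0}t_l$, and the $t_{l_0}$ integral is at most a constant times $a^2\prod_{l>l_0}t_l^{-2}$. The
remaining powers $t_l^{S_l-5}$, $l>l_0$, are integrable. This proves (\ref{est}). Taking $f=P$ also shows that $w$ is
locally integrable in $\{d>0\}$.

\textit{Evaluation of all eigenstates:} Let $\chi(s)$ be a smooth step, equal to 0 for $s\le2$ and to 1 for $s\ge3$. For
$f\in\mathcal F$, Eq.~(\ref{est}) shows that $\chi(d/a)f\to f$ in norm and energy as $a\to0$, and a further cutoff at large
$|x|$ is harmless. So $f$ lies in the form domain of the zero-range hard-core problem.

Next let $h$ be symmetric and vanish for $d\le a$, for some $a>0$. Suppose $\|h\|$ and $Q[h]$ are finite, the gradient being
taken inside the sector. Then
\begin{equation}\label{green}
\tfrac12\int\nabla\bar h\cdot\nabla f\,w=\int\bar h\,(Af)\,w\qquad(f\in\mathcal F).
\end{equation}
Both sides are finite because $Af\in\mathcal F$, so it suffices to treat $h$ of bounded support. Insert
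$\prod_i\chi(y_i/\delta)$ and integrate by parts. The gradient of the $i$th factor is $O(1/\delta)$, but it multiplies
$(\partial_{i+1}-\partial_i)f=O(y_i)$. The error is therefore at most $C\sum_i\int_{y_i<3\delta}|h|w$, which tends to zero
with $\delta$. By continuity (\ref{green}) holds for all $h$ in the form domain. Hence $\Phi f$ is in the domain of the
hard-core Hamiltonian, which acts on $f$ as $E_*+A$.

Since $\mathcal L$ lowers the degree by two, $Ae^{-\mathcal L/4}f=\nu e^{-\mathcal L/4}f$ for $f\in\mathcal F_\nu$, as in
the ordinary Calogero model \cite{BakFor97}. The exponential series terminates and is invertible on $\mathcal F$, so these
eigenfunctions span $\mathcal F$. They are also complete. Suppose a symmetric $h$ of finite norm is orthogonal to
$\mathcal F$. Since $\mathcal F$ contains $\Delta^2$ times every symmetric polynomial, all moments of the symmetric function
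$\bar h\Delta^2w$ vanish. By the Schwarz inequality this function is integrable against $e^{c|x|}$ for every $c$. Its Fourier
transform is then entire with vanishing Taylor series, so $h=0$.

This proves the main result. \emph{For all $k\ge2$ and $N\ge k+1$, the eigenstates of (\ref{H}) with zero-range
$(k+1)$-body hard cores are}
\begin{equation}\label{all}
\Psi=\Phi\,e^{-\mathcal L/4}f,\qquad f\in\mathcal F_\nu,\qquad E=\frac N2-\frac{N(N-1)}{2(k+1)}+\nu .
\end{equation}
\emph{They are complete, and their degeneracies are counted by (\ref{adm}). The ground state is nondegenerate and equals
$\Phi P$, with $\nu=v_N$.} Here $\mathcal LP=0$ because $\mathcal F$ contains nothing of lower degree. The trial functions
$\chi(d/a)f$, the estimate (\ref{est}), and the min-max principle give, for small $a$,
\begin{equation}\label{rate}
E_n\le E_n(a)\le E_n+C_na^2 .
\end{equation}
Equation (\ref{est}) also shows that in every eigenstate the probability of finding $k+1$ particles within a distance $a$ is
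$O(a^4)$.

For three-body cores, $P=x_{12}^2+x_{13}^2+x_{23}^2$ when $N=3$, and
$P=x_{12}^2x_{34}^2+x_{13}^2x_{24}^2+x_{14}^2x_{23}^2$ when $N=4$. For any even $N$ the Moore-Read polynomial
$\Delta\,\mathrm{Pf}(1/x_{ij})$ belongs to $\mathcal F$ and has degree $N(N-2)/2=v_N$, so it is proportional to $P$. Thus
\begin{equation}\label{pf}
\Psi_0=e^{-|x|^2/2}\,\Big|\mathrm{Pf}\frac1{x_i-x_j}\Big|\prod_{i<j}|x_{ij}|^{2/3},\qquad E_0=\frac{N(N-1)}3 .
\end{equation}
For odd $N$, $E_0=\frac13N(N-1)+\frac12$. Andrews' generating function for the sequences (\ref{adm}) \cite{And74} gives the
partition function for $k=2$ and every $N$,
\begin{equation}\label{Z}
Z_N=q^{N(N-1)/3}\sum_{\substack{0\le F\le N\\ N-F\ \mathrm{even}}}\frac{q^{F^2/2}}{(q)_F\,(q)_{(N-F)/2}},
\end{equation}
where $q=e^{-1/T}$ and $(q)_n=\prod_{j=1}^n(1-q^j)$. It describes bosonic modes of frequencies $1,\dots,(N-F)/2$ together
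with $F$ neutral fermions in levels $\frac12,\frac32,\dots$. This is the known state counting of the Pfaffian edge
\cite{MilRea96}; here it is the entire spectrum of the gas.

\textit{Realization by smooth two-body interactions:} For $k=2$ the resonant boundary condition can be produced by an
ordinary potential. Choose any smooth, even, positive $u(x)$ equal to $|x|^{-1/3}$ for $|x|\ge1$. Put
$u_\epsilon(x)=\epsilon^{-1/3}u(x/\epsilon)$ and $V_\epsilon=u_\epsilon''/u_\epsilon$. This potential is smooth and bounded,
equals $4/(9x^2)$ for $|x|\ge\epsilon$, and has a short-range well tuned to a zero-energy resonance. Let $E_n(\epsilon,a)$ be
the Bose levels of $\hat H_0+\sum_{i<j}V_\epsilon(x_{ij})$ with three-body cores of size $a$. \emph{For each $N\ge3$ and $n$,
and for small $a$,}
\begin{equation}\label{limit}
E_n\le\liminf_{\epsilon\to0}E_n(\epsilon,a)\le\limsup_{\epsilon\to0}E_n(\epsilon,a)\le E_n+C_na^2 .
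\end{equation}

To prove this, write $\Psi=\Phi_\epsilon f$ with $\Phi_\epsilon=e^{-|x|^2/2}\prod_{i<j}u_\epsilon(x_{ij})$. Define
$\|f\|_\epsilon$ and $Q_\epsilon$ with the weight $w_\epsilon=\Phi_\epsilon^2$. The energy is
$E_*\|f\|_\epsilon^2+Q_\epsilon[f]+\int R|f|^2w_\epsilon$, where, with $W_{ij}=(u_\epsilon'/u_\epsilon)(x_{ij})$,
\[
R=\sum_{i<j}\big(x_{ij}W_{ij}+\tfrac13\big)-\sum_{i<j<l}\big(W_{ij}W_{il}+W_{ji}W_{jl}+W_{li}W_{lj}\big).
\]
$R$ vanishes unless some gap is below $\epsilon$, and $x_{ij}W_{ij}$ is bounded uniformly in $\epsilon$. Suppose
$d>a>4\epsilon$ and $|x_{ij}|<\epsilon$. Any third particle $l$ is then farther than $3a/4$ from both, and the term of that
triple is $(\frac13x_{ij}W_{ij}+\frac19)/(x_{il}x_{jl})$. Hence $|R|\le C_a$ outside the cores, where $C_a$ denotes constants
independent of $\epsilon$.

Two bounds prevent loss of probability in the limit. Let $f$ obey the hard-core constraint, and put
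$\mathcal N=\|f\|_\epsilon^2+Q_\epsilon[f]$. For $\delta<a/4$,
\begin{equation}\label{tight}
\int_{y_i<\delta}|f|^2w_\epsilon\le C_a\delta^{1/3}\mathcal N,\qquad \int|x|^2|f|^2w_\epsilon\le C\mathcal N .
\end{equation}
For the first, vary $y_i$ over $(0,a/4)$ with the center of the pair and all other particles fixed. Unless $f$ vanishes on
this segment, the other particles stay farther than $3a/4$ from the pair. So $w_\epsilon$ is $u_\epsilon(y_i)^2$ times a
factor which varies by a bounded ratio along the segment. Now use
$\sup|f|^2\le C_a\int(|f|^2+|\partial f/\partial y_i|^2)dy_i$, the uniform positive lower bound on $u_\epsilon$ on the
segment, and $\int_0^\delta u_\epsilon^2\le C\delta^{1/3}$. For the second, multiply
$\nabla\cdot(xw_\epsilon)=(N+2\sum_{i<j}x_{ij}W_{ij}-2|x|^2)w_\epsilon$ by $|f|^2$, integrate by parts, and apply the
Schwarz inequality.

Taking $\delta=\epsilon$ in (\ref{tight}) bounds the contribution of $R$ by $C_a\epsilon^{1/3}\mathcal N$, so it disappears
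in the limit. Since $w_\epsilon\le Cw$ and $w_\epsilon\to w$ almost everywhere, the trial functions used for (\ref{rate})
give the upper bound in (\ref{limit}).

For the lower bound, take the lowest $n+1$ orthonormal eigenfunctions along a sequence $\epsilon\to0$ realizing the lower
limit. Their $\mathcal N$ are bounded. On compact subsets of the open sector $w_\epsilon=w$ for small $\epsilon$. By
Rellich's theorem a subsequence converges there in norm, with weakly convergent gradients. By (\ref{tight}) the limits are
orthonormal with weight $w$. Every normalized combination $h$ of them vanishes for $d\le a$ and satisfies
$E_*+Q[h]\le\liminf E_n(\epsilon,a)$. Let $\varphi_j\in\mathcal F$ be the orthonormal exact eigenfunctions, and
$c_j=\int\bar\varphi_jhw$. Expanding $Q[h-\sum_{j\le M}c_j\varphi_j]\ge0$ by means of (\ref{green}), and letting
$M\to\infty$, gives
\begin{equation}\label{bessel}
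E_*+Q[h]\ge\sum_jE_j|c_j|^2,\qquad \sum_j|c_j|^2=1 .
\end{equation}
One can choose $h$ with $c_0=\cdots=c_{n-1}=0$, and (\ref{limit}) follows. For $n=0$, Eq.~(\ref{bessel}) and $E_1-E_0=1$ also
give $|c_0|^2\ge1-C_0a^2$. The ground state itself therefore converges to $\Phi P$, up to normalization, as first
$\epsilon\to0$ and then $a\to0$.

\textit{Ring geometry and equation of state:} On a ring of length $L$, drop the trap and replace $x_{ij}$ in (\ref{H}) by the
chord $(L/\pi)\sin(\pi x_{ij}/L)$. Put $z_j=e^{2\pi ix_j/L}$ and $\Phi=\prod_{i<j}|z_i-z_j|^{-\beta}$. By \cite{FJMM}, the
Jack polynomials $J_\kappa(z)$ at coupling $-\beta$ with $\kappa$ obeying (\ref{adm}) have finite coefficients, solve the
Sutherland equation, and form a basis of $\mathcal F$. Division by powers of $z_1\cdots z_N$ removes the restriction
$\kappa_N\ge0$.

The preceding proofs now carry over. Near any configuration, place the origin opposite an unoccupied point and use the
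coordinates $\tan(\pi x_j/L)$. Each $J_\kappa$ becomes an element of $\mathcal F$ times a smooth positive symmetric factor,
and $w$ is comparable to $|\Delta|^{-2\beta}$. This gives (\ref{est}) and (\ref{green}). In the completeness proof, Fourier
coefficients replace moments. \emph{Hence the states $\Phi J_\kappa$, with $\kappa\in\mathbb Z^N$ obeying (\ref{adm}), are a
complete set of eigenstates of the hard-core gas on the ring}, and Sutherland's formula gives their energies:
\begin{equation}\label{ring}
E=\tfrac12\sum_ip_i^2,\qquad p_i=\frac{2\pi}L\Big[\kappa_i-\frac\beta2(N+1-2i)\Big].
\end{equation}
If $k$ divides $N$, the Read-Rezayi function $P(z)\prod_jz_j^{1-N/k}$ equals $\pm\sum\prod_c|\Delta(B_c)|^2$, so it gives an
eigenstate $\Psi$ which is positive for $d>0$. For such an eigenstate, of energy $E$, and for $h$ of compact support in
$\{d>0\}$, integration by parts gives
\begin{equation}\label{pos}
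\langle h\Psi|\hat H-E|h\Psi\rangle=\tfrac12\int|\nabla h|^2\Psi^2 .
\end{equation}
It is therefore the unique ground state.

The thermodynamic limit for $k=2$ follows by counting the states (\ref{ring}). Similar counting is used for conformal field
theory spectra in \cite{Sch97}. Let $n_j$ be the number of $\kappa_i$ equal to $j$, so that (\ref{adm}) reads
$n_j+n_{j+1}\le2$. Measure momenta in units of $2\pi/L$, and assign to orbital $j$ the closed interval of width $1-n_j/3$
centered at $j+\frac16(\sum_{i>j}n_i-\sum_{i<j}n_i)$. These intervals tile the momentum axis, and each $p_i$ lies in the tile
of its own orbital. Conversely, every allowed tiling with end points in $\frac16\mathbb Z$ and finitely many particles arises
in this way, up to a shift of less than one unit.

Cutting after each empty tile breaks a tiling into freely concatenated blocks, with occupations $(1,\dots,1,0)$, including
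$(0)$, or $(2,0)$. At constant fugacity $\zeta$, the weighted number of block sequences of large total width $M$ is $\xi^M$
up to bounded factors. Here $\xi$ is fixed by the renewal condition that
$\zeta^{\mathrm{particles}}\xi^{-\mathrm{width}}$, summed over blocks, equals one. With $\tau=\zeta\xi^{-2/3}$ this condition
is $\xi^{-1}/(1-\tau)+\tau^2=1$.

The actual fugacity is $\zeta(p)=e^{(\mu-p^2/2)/T}$. Divide a large momentum interval into cells of fixed length, and bound
$\zeta$ above and below by constants in each. Matching tiles at the cell ends costs factors independent of $L$. The region
outside the interval contributes at most a factor $\prod(1+\zeta+\zeta^2)$ over its possible tile positions, whose logarithm
per unit length $L$ tends to zero as the interval grows. Letting $L\to\infty$ and then refining the cells gives the pressure
\begin{equation}\label{eos}
\mathcal P=-T\int\frac{dp}{2\pi}\ln\big[(1-\tau)(1-\tau^2)\big],\qquad
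\frac{\tau}{[(1-\tau)(1-\tau^2)]^{2/3}}=e^{(\mu-p^2/2)/T},
\end{equation}
with $0<\tau<1$. For large $\zeta$, $\ln\xi-\frac32\ln\zeta\to0$. Using $\ln\zeta=\ln\tau+\frac23\ln\xi$ one finds
\[
\int\big[\ln\xi-\tfrac32\max(\ln\zeta,0)\big]\,d\ln\zeta=\int_0^1\ln\xi\,\frac{d\tau}\tau=\frac{\pi^2}6+\frac{\pi^2}{12}.
\]
For $\mu>0$ and $T\to0$, therefore, $\mathcal P=v^3/2\pi+\pi T^2/4v+o(T^2)$, where $v=\sqrt{2\mu}$ is the sound velocity.
The thermal term is $\pi cT^2/6v$ with $c=3/2$, the value for one boson and one Majorana fermion. The TG gas has $c=1$.

\textit{Comparison with the contact-interaction states:} The result of \cite{Gir10} can also be improved within its own
setting, $\hat H_0+\sum_{i<j}g\,\delta(x_{ij})$ with $g$ depending on all coordinates. In the ordered sector define
\begin{equation}\label{D}
\Psi_c=e^{-|x|^2/2}D,\qquad D=\prod_{i<j,\ j\equiv i\ (\mathrm{mod}\ k)}(x_j-x_i).
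\end{equation}
$D$ is a product of $k$ Vandermonde determinants in disjoint variables. It is thus harmonic of degree $v_N/2$, and
$\hat H_0\Psi_c=\frac12(N+v_N)\Psi_c$ inside the sector. It vanishes exactly when $d=0$. At $x_i=x_{i+1}=X$ the LL condition
$(\partial_{i+1}-\partial_i)\Psi_c=g\Psi_c$ holds with
\begin{equation}\label{g}
g=\sum_{r\ge1}\Big[\frac1{x_{i+rk}-X}-\frac1{x_{i+1+rk}-X}\Big]
+\sum_{r\ge1}\Big[\frac1{X-x_{i+1-rk}}-\frac1{X-x_{i-rk}}\Big],
\end{equation}
where fractions with an index outside $1,\dots,N$ are omitted. Each bracket is nonnegative, so the interaction is repulsive.
The identity (\ref{pos}) holds for this Hamiltonian too. Since $D$ contains every factor $x_{i+k}-x_i$, $\Psi_c/d$ is square
integrable, and the cost of the cutoff $h=\chi(d/a)$ tends to zero with $a$. So $\Psi_c$ is the unique hard-core ground state
for the coupling (\ref{g}), for all $N$ and $k$.

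For $k=2$ and even $N$, $\Psi_c$ is the trapped version of the ansatz of \cite{Par07}. This follows from an identity which
goes back to Gunson's work on random matrices \cite{Gun62}:
\begin{equation}\label{gunson}
\sum_{|B|=N/2}|\Delta(B)|\,|\Delta(B^c)|=2^{N/2}D .
\end{equation}
To verify it, take the $N\times N$ determinant with rows $x_j^r$ and $(-1)^jx_j^r$, $0\le r<N/2$. In its Laplace expansion
all terms have the same sign, which gives the left side. Adding and subtracting corresponding rows separates even from odd
columns, which gives the right side. The ansatz was described in \cite{Gir10} as not being an energy eigenstate, but it is
exact in the same sense as the state proposed there, each for its own coupling $g$. Its energy $N^2/4$ lies below
$\frac12(N^2-2N+2)$ for all even $N\ge4$. Squaring each term on the left of (\ref{gunson}) produces, up to a constant, the
polynomial (\ref{P}) of the model with fixed pair forces.

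\textit{Discussion and Outlook:} A 1D Bose gas with three-body hard cores has been solved to the same extent as the spectrum
and thermodynamics of the TG gas: all eigenstates are known in a trap and on a ring, and the pressure is known at every
temperature. The Hamiltonian has ordinary kinetic energy, and its pair force does not depend on $N$ or on the other
particles. With $(k+1)$-body cores it is a second-order parent Hamiltonian for a state of Read-Rezayi form for every $k$,
with the uniqueness and the full spectrum that were left open for the operators of \cite{Bor26}.

The solution requires both the inverse-square tail and the resonance to be tuned. The smooth realization (\ref{limit}) was
proved only for $k=2$, and its constants depend on $N$. The non-Abelian structure appears here in the wave functions and the
state counting; no braiding operation has been constructed. Natural next problems are the correlation functions of
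(\ref{pf}) and the effect of detuning the resonance on the neutral fermions in (\ref{Z}).

\begin{thebibliography}{99}
\bibitem{Ols98} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998).
\bibitem{LieLin63} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{Gir60} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{MooRea91} G. Moore and N. Read, Nucl. Phys. B \textbf{360}, 362 (1991); M. Greiter, X.-G. Wen, and F. Wilczek,
Phys. Rev. Lett. \textbf{66}, 3205 (1991).
\bibitem{ReaRez99} N. Read and E. Rezayi, Phys. Rev. B \textbf{59}, 8084 (1999).
\bibitem{Par07} B. Paredes, T. Keilmann, and J. I. Cirac, Phys. Rev. A \textbf{75}, 053611 (2007).
\bibitem{Gir10} M. D. Girardeau, arXiv:1011.2514.
\bibitem{Ohy22} S. Ohya, arXiv:2110.09723.
\bibitem{HarKna20} N. L. Harshman and A. C. Knapp, Ann. Phys. (N.Y.) \textbf{412}, 168003 (2020).
\bibitem{CalSut} F. Calogero, J. Math. Phys. \textbf{12}, 419 (1971); B. Sutherland, Phys. Rev. A \textbf{4}, 2019 (1971);
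\textbf{5}, 1372 (1972).
\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin, Int. Math. Res. Not. \textbf{2002}, 1223; arXiv:math/0112127.
\bibitem{BerHal08} B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. \textbf{100}, 246802 (2008).
\bibitem{Est12} J. Cardy, Phys. Lett. B \textbf{582}, 121 (2004); B. Estienne, V. Pasquier, R. Santachiara, and D. Serban,
arXiv:1110.1101.
\bibitem{EtiSto09} P. Etingof and E. Stoica, with an appendix by S. Griffeth, Represent. Theory \textbf{13}, 349 (2009),
Theorem 5.14.
\bibitem{FeiShr} M. Feigin and C. Shramov, arXiv:1010.4245.
\bibitem{Feh05} L. Feh\'er, I. Tsutsui, and T. F\"ul\"op, arXiv:math-ph/0412095.
\bibitem{Bor26} H. Borutta, A. Feuerpfeil, and Y. Iqbal, arXiv:2604.11074.
\bibitem{FeiSto94} A. V. Stoyanovsky and B. L. Feigin, Funct. Anal. Appl. \textbf{28}, 55 (1994).
\bibitem{Cap01} A. Cappelli, L. S. Georgiev, and I. T. Todorov, Nucl. Phys. B \textbf{599}, 499 (2001).
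\bibitem{Hep66} K. Hepp, Commun. Math. Phys. \textbf{2}, 301 (1966).
\bibitem{BakFor97} The exponential formula is due to M. Lassalle; see T. H. Baker and P. J. Forrester, Commun. Math. Phys.
\textbf{188}, 175 (1997).
\bibitem{And74} G. E. Andrews, Proc. Natl. Acad. Sci. USA \textbf{71}, 4082 (1974). For $k=2$ and $\kappa_N\ge0$ the
generating function is $\sum_\kappa q^{\sum_i\kappa_i}=\sum q^{N_1^2+N_2^2-N}/[(q)_{N_1-N_2}(q)_{N_2}]$, summed over
$N_1\ge N_2\ge0$ with $N_1+N_2=N$.
\bibitem{MilRea96} M. Milovanovi\'c and N. Read, Phys. Rev. B \textbf{53}, 13559 (1996).
\bibitem{Sch97} K. Schoutens, Phys. Rev. Lett. \textbf{79}, 2608 (1997); S. Guruswamy and K. Schoutens,
arXiv:cond-mat/9903045.
\bibitem{Gun62} J. Gunson, J. Math. Phys. \textbf{3}, 752 (1962).
\end{thebibliography}
\end{document}
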